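\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\e}{\epsilon}
\newcommand{\expect}{\mathbf{E}}
\newcommand{\prob}{\mathbf{Pr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hspace*{\fill}$\rule{0.6em}{0.6em}$\par\medskip}

\begin{document}

\title{\Large Graph Sparsification via Nested Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An \emph{$\e$-sparsifier} of a graph is a weighted subgraph that preserves the value of every cut up to a factor of $1\pm\e$. Goel, Kapralov and Khanna showed that one pass over the edges of an $n$-vertex graph suffices to output an $\e$-sparsifier with $O(n\log^3 n/\e^2)$ edges, using $O(\log\log n)$ amortized time per edge and $O(\log^2 n)$ space per node. Their proof rests on the Bencz\'ur--Karger sampling theorem and on an analysis of how strong components form in the stream.

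We give a short direct proof of their theorem, with the smaller size bound $O(n\log^2 n/\e^2)$. The proof uses no earlier sparsification or cut-counting theorem, no edge strengths and no matrices. Accuracy and size follow from a Chernoff bound and one fact about graphs: a path crosses a cut an odd number of times exactly when its ends are on opposite sides.
\end{abstract}

\section{Introduction}

Bencz\'ur and Karger \cite{BK} proved that every undirected graph with $n$ vertices and $m$ edges has an $\e$-sparsifier with $O(n\log n/\e^2)$ edges, and that one can be found in near-linear time. Their algorithm needs the whole graph in memory. Ahn and Guha \cite{AG} considered the semi-streaming model, where the edges arrive one at a time and only $\tilde O(n)$ space is available, and gave a one-pass algorithm. Goel, Kapralov and Khanna \cite{GKK} then introduced \emph{refinement sampling} to make one-pass sparsification fast. Their main theorem \cite[Theorem 4.4]{GKK} is the following. For all $\e,d>0$ and any order of the edges, a one-pass algorithm outputs an $\e$-sparsifier with $O(n\log^3 n/\e^2)$ edges with probability at least $1-n^{-d}$, in $O(\log\log n)$ amortized time per edge and $O(\log^2 n)$ space per node.

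\paragraph{Our results:} We give an elementary proof of this theorem (Theorem \ref{thm:main}). The algorithm is a simplified version of the one in \cite{GKK}. It keeps a sequence of forests, grouped into levels. An arriving edge is offered only to the first forest in which it closes no cycle, and a forest of level $l$ accepts it with probability $2^{-l}$. The edge is output with a probability that is $O(1/\e^2)$ times as large. The analysis consists of three observations.
\begin{enumerate}
\item The level-$l$ edges of a cut are determined by the edges that the cut has in any one forest of level $l-1$. So a union bound over sets of vertex pairs bounds the sampling error at level $l$ in terms of the cut's forest edges at level $l-1$ (Lemma \ref{lm:level}).
\item The forests are themselves samples, so the same bound applies to them. It gives a recurrence with ratio $1/2$, which shows that the errors of all levels add up to at most an $\e$ fraction of the cut (Lemma \ref{lm:thin} and Theorem \ref{thm:cuts}).
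\item Each of the $O(\log^2 n)$ forests accepts fewer than $n$ edges, so $O(n\log^2 n/\e^2)$ edges are output (Lemma \ref{lm:size}). This saves a factor of $\log n$ over \cite{GKK}.
\end{enumerate}
The only facts that the proof quotes are textbook bounds for data structures, and they are used only for time and space.

\paragraph{Related Work:} The proof in \cite{GKK} relates the sampling rates of a multi-pass algorithm to edge strengths, and couples that algorithm to the one-pass algorithm. It then invokes the Bencz\'ur--Karger theorem, which in turn needs Karger's bound on the number of small cuts and the decomposition into strong components. The size bound has a separate proof, by a double induction that extracts strong components from the stream and applies Azuma's inequality. None of these steps is needed here. We do take from \cite{GKK} the design of the algorithm: a chain of nested partitions with $\Theta(\log n)$ partitions per sampling rate, binary search along the chain, and separate coins for the chain and for the output.

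Other routes to sparsification have been found since. Fung, Hariharan, Harvey and Panigrahi \cite{FHHP} analyze sampling by edge connectivities and by Nagamochi--Ibaraki forests \cite{NI}. They rely on a theorem that counts projections of cuts, proved by splitting off and random contraction. Abraham et al.\ \cite{ADKKP} build on that work to analyze an algorithm that repeatedly sets aside a bundle of forests and samples half of the other edges. It resembles ours, but the number of forests grows with $1/\e^2$. Online leverage score sampling \cite{CMP,GKPZZ} gives spectral sparsifiers with $O(n\log^2 n/\e^2)$ edges, a size also reached for cuts in \cite{AG}. Its analysis uses matrix martingale inequalities, and the implementations known to us do not meet the time and space bounds of \cite{GKK}.

Two ideas in our analysis have close precedents. Karger \cite{Kar} counts near-minimum cuts by finding, in a tree packing, a tree that the cut crosses few times, and describing the cut by those tree edges. Bounding the error level by level and charging it to certificates of small total weight is the scheme of \cite{FHHP}; Lemma \ref{lm:thin} plays the role of their overlap condition. What we add is that Karger's description can be applied online to the sampled forests, where a single inequality gives both the error bound and the overlap condition.

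\paragraph{Organization:} Section \ref{sec:prelim} fixes notation and states two standard tools. Section \ref{sec:forests} gives the algorithm and proves that it preserves cuts. Section \ref{sec:onepass} bounds size, time and space, which completes the proof. Section \ref{sec:linear} is a supplement on a faster implementation.

\section{Preliminaries}\label{sec:prelim}

The input is an undirected graph $G=(V,E)$ without loops, with $n\ge2$ vertices and $m\le n^2$ edges. As in \cite{GKK}, it is unweighted; Remark \ref{rmk:weights} treats weights. A \emph{cut} is the set $C$ of edges with exactly one endpoint in some $S\subseteq V$. A weighted subgraph $G'=(V,E')$ is an \emph{$\e$-sparsifier} if, for every cut $C$, the weight of $C\cap E'$ differs from $|C|$ by at most $\e|C|$. We assume $0<\e<1$, since for $\e\ge1$ the empty graph qualifies.

Space is measured in words of $O(\log n)$ bits. As in \cite{GKK}, it does not include the output, which is written once and never read. Constants in $O(\cdot)$ may depend on the failure exponent $d$.

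\subsection{Two Standard Tools}

We use the following form of the Chernoff bound, in which the bias of a coin may depend on earlier outcomes (cf.\ Freedman \cite{Fre}).

\begin{lemma}\label{lm:chernoff}
Suppose that step $t$ of a finite random process reveals $Z_t\in\{0,1\}$, and let $\mu_t$ be the probability that $Z_t=1$ given the history before step $t$. Put $Z=\sum_t Z_t$ and $\mu=\sum_t\mu_t$. For fixed $0<\theta\le1$ and $a>0$,
\[
\prob\big[\,|Z-\mu|>\theta\mu+a/\theta\,\big]\le 2\exp(-a).
\]
\end{lemma}
\begin{proof}
Let $s=\pm\theta$. Since $\exp(s)\le1+s+\theta^2$, the conditional expectation of $\exp(sZ_t)$ is $1+\mu_t(\exp(s)-1)\le\exp((s+\theta^2)\mu_t)$. Induction on the number of steps gives $\expect[\exp(s(Z-\mu)-\theta^2\mu)]\le1$. By Markov's inequality, for each sign of $s$ the event $s(Z-\mu)>\theta^2\mu+a$ has probability at most $\exp(-a)$.
\end{proof}

The second tool is a weak form of Tarjan's inverse-Ackermann bound.

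\begin{lemma}{\rm\cite{Tar}}\label{lm:uf}
Starting from singleton sets, any $f$ {\sc Find} and $u$ {\sc Union} operations take $O(f+u\log\log(u+4))$ time with union by size and path compression. The structure uses $O(1)$ words per element.
\end{lemma}

\section{Sampling with Nested Forests}\label{sec:forests}

If the endpoints of an edge are already joined in many forests, each built from a sparse sample, then every cut containing the edge should be large, and we can afford to keep the edge with small probability. The algorithm below follows this rule. Set
\[
L=\lceil\log_2 n\rceil,\qquad K=\lceil 8(d+10)\ln n\rceil,\qquad p_l=2^{-l},\qquad q_l=\min\{1,\rho\,2^{-l}\},
\]
where $\rho$ is the least power of two that is at least $8/\e^2$. There are $KL$ forests $F_0,\dots,F_{KL-1}$ on $V$, and the \emph{level} of $F_j$ is $\lfloor j/K\rfloor$.

\begin{description}
\item[Algorithm 1 (Nested Forests)]
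\item[Input:] A stream of the edges of $G$, in any order.
\item[Output:] A stream of weighted edges, forming $G'=(V,E')$.
\item[Initialization:] All forests are empty. Steps 1--4 are run on each arriving edge $e$.
\item[1.] Let $j$ be the least index such that the endpoints of $e$ are not connected in $F_j$, or $j=KL$ if there is none. The \emph{level} of $e$ is $l=\lfloor j/K\rfloor$.
\item[2.] Toss fresh coins $X_e,Y_e\in\{0,1\}$ with $\prob[X_e=1]=p_l$ and $\prob[Y_e=1]=q_l$.
\item[3.] If $X_e=1$ and $l<L$, add $e$ to $F_j$.
\item[4.] If $Y_e=1$, output $e$ with weight $1/q_l$.
\end{description}

By construction the $F_j$ are edge-disjoint forests. When an edge of level $l\ge1$ arrives, its endpoints are joined by a path in each of the $K$ forests of level $l-1$.

Let $E_l$ be the set of edges of level $l$, for $0\le l\le L$. Let $B_l$ be the union of the forests of level $l$ at the end of the stream, for $0\le l<L$. For $A\subseteq E$ write $X(A)=\sum_{e\in A}X_e$ and $Y(A)=\sum_{e\in A}Y_e$. For a cut $C$ write
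\[
c_l=|C\cap E_l|,\qquad b_l=|C\cap B_l|.
\]
Thus $\sum_l c_l=|C|$, and $b_l=X(C\cap E_l)$ for $l<L$. The first lemma controls both kinds of coins on all cuts at once.

\begin{lemma}\label{lm:level}
With probability at least $1-n^{-d}/2$, every cut $C$ and every $1\le l\le L$ satisfy
\begin{align}
X(C\cap E_l)&\le 2p_lc_l+\frac{b_{l-1}}{4},\label{eq:X}\\
|Y(C\cap E_l)-q_lc_l|&\le\frac{\e}{2}\,q_lc_l+\frac{b_{l-1}}{2\e}.\label{eq:Y}
\end{align}
\end{lemma}
\begin{proof}
Before the algorithm starts, fix an index $j<KL$ and a nonempty set $T$ of unordered vertex pairs. Let $l-1$ be the level of $F_j$. Define $A=A(j,T)$ to be the set of edges $e\in E_l$ such that, when $e$ arrives, the path in $F_j$ between its endpoints uses an odd number of pairs from $T$.

Whether $e\in A$ is known before the coins of $e$ are tossed. Hence Lemma \ref{lm:chernoff} applies to $X(A)$ with $\mu=p_l|A|$ and $\theta=1$, and to $Y(A)$ with $\mu=q_l|A|$ and $\theta=\e/2$. Taking $a=K|T|/4$, we get
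\begin{equation}\label{eq:A}
X(A)\le2p_l|A|+\frac{K|T|}{4},\qquad \big|Y(A)-q_l|A|\big|\le\frac{\e}{2}\,q_l|A|+\frac{K|T|}{2\e},
\end{equation}
except with probability $4\exp(-K|T|/4)$. There are $KL$ choices of $j$ and at most $n^{2r}$ sets $T$ of size $r$. So \eqref{eq:A} holds for all $j$ and $T$, except with probability at most
\[
4KL\sum_{r\ge1}\big(n^2\exp(-K/4)\big)^r\le 8KLn^2\exp(-K/4)\le64n^3\exp(-K/8)\le n^{-d}/2.
\]
Here we used $L\le n$, $K\le8\exp(K/8)$ and $\exp(-K/8)\le n^{-d-10}$.

Assume that \eqref{eq:A} holds for all $j$ and $T$, and take any cut $C$ and $1\le l\le L$. The $K$ final forests of level $l-1$ share $b_{l-1}$ edges of $C$ among them. So for one of them, say $F_j$, the set $T=C\cap F_j$ has $K|T|\le b_{l-1}$. An edge of $E_l$ lies in $C$ exactly when the path in $F_j$ between its endpoints crosses $C$ an odd number of times. That is,
\[
C\cap E_l=A(j,T).
\]
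If $T$ is empty, this set is empty and the claim is trivial. Otherwise \eqref{eq:A} gives \eqref{eq:X} and \eqref{eq:Y}.
\end{proof}

The next lemma says that the forests, weighted by their inverse sampling rates, do not overload any cut.

\begin{lemma}\label{lm:thin}
If a cut $C$ satisfies \eqref{eq:X} for all $l$, then $\sum_{l<L}2^lb_l\le4|C|$.
\end{lemma}
\begin{proof}
We have $b_0\le c_0$. For $1\le l<L$, multiplying \eqref{eq:X} by $2^l$ gives $2^lb_l\le2c_l+\frac12\cdot2^{l-1}b_{l-1}$. Adding these inequalities shows that $\sigma=\sum_{l<L}2^lb_l$ satisfies $\sigma\le2|C|+\sigma/2$.
\end{proof}

\begin{theorem}\label{thm:cuts}
With probability at least $1-n^{-d}/2$, the output $G'$ of Algorithm 1 is an $\e$-sparsifier of $G$.
\end{theorem}
\begin{proof}
Assume the conclusion of Lemma \ref{lm:level}, and let $C$ be a cut. Its weight in $G'$ is $\sum_l Y(C\cap E_l)/q_l$. A level with $q_l=1$, such as level $0$, contributes exactly $c_l$. Every other level has $1/q_l=2^l/\rho$, so \eqref{eq:Y} gives
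\[
\left|\frac{Y(C\cap E_l)}{q_l}-c_l\right|\le\frac{\e}{2}\,c_l+\frac{2^{l-1}b_{l-1}}{\e\rho}.
\]
By Lemma \ref{lm:thin}, these errors add up to at most $\frac{\e}{2}|C|+\frac{4}{\e\rho}|C|\le\e|C|$.
\end{proof}

\section{A One-pass $O(m\log\log n)$-Time Algorithm}\label{sec:onepass}

We now bound the resources used by Algorithm 1, beginning with the size of its output.

\begin{lemma}\label{lm:size}
With probability at least $1-n^{-d}/2$, we have $|E'|\le15\rho KLn=O(n\log^2 n/\e^2)$.
\end{lemma}
\begin{proof}
Let $N=KLn$ and $\mu=\sum_{l<L}p_l|E_l|$. The sum $\sum_{l<L}X(E_l)$ counts the edges of $KL$ forests, so it is at most $N$. Lemma \ref{lm:chernoff} with $\theta=1/2$ and $a=N$ gives $\mu-N\le\mu/2+2N$, that is, $\mu\le6N$. Also $p_L|E_L|\le m/n\le N$. Since $q_l\le\rho p_l$, it follows that $\sum_{l\le L}q_l|E_l|\le7\rho N$. Lemma \ref{lm:chernoff} with $\theta=1$ and $a=N$ now gives $|E'|=Y(E)\le14\rho N+N$. The two applications fail with total probability at most $4\exp(-N)\le n^{-d}/2$.
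\end{proof}

We can now prove the theorem of \cite{GKK}, with the improved size bound.

\begin{theorem}\label{thm:main}
Let $\e,d>0$, and let the edges of an undirected graph $G$ arrive in adversarial order. There is a one-pass algorithm whose output is, with probability at least $1-n^{-d}$, an $\e$-sparsifier of $G$ with $O(n\log^2 n/\e^2)$ edges. It always runs in $O(\log\log n)$ amortized time per edge and $O(\log^2 n)$ space per node.
\end{theorem}
\begin{proof}
Theorem \ref{thm:cuts} and Lemma \ref{lm:size} give the claims about the output of Algorithm 1. To implement it, keep the components of all the forests in a union-find structure on the pairs $(v,j)$ with $v\in V$ and $j<KL$. This takes $O(KL)=O(\log^2 n)$ words per node. Entries are initialized on first access, at constant cost \cite[Exercise 2.12]{AHU}.

An edge enters $F_{j+1}$ only if its endpoints are connected in $F_j$. Hence the forests are nested: at all times, vertices connected in $F_{j+1}$ are connected in $F_j$. Step 1 is therefore a binary search, with $O(\log(KL))=O(\log\log n)$ {\sc Find} operations. Step 2 needs $O(1)$ random words, because $p_l$ and $q_l$ are powers of two no smaller than $2^{-L}$. Step 3 needs at most one {\sc Union}. By Lemma \ref{lm:uf}, the total time is $O(m\log\log n)$.
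\end{proof}

\begin{remark}\label{rmk:weights}
\rm The proof extends to positive integer weights $w_e$ of total at most $n^c$, for a constant $c\ge1$. Take $L=\lceil c\log_2 n\rceil$, and replace $d$ by $d+c$ in the definition of $K$. For an edge $e$ of level $l$, use the probabilities $p_e=\min\{1,w_e2^{-l}\}$ and $q_e=\min\{1,\rho w_e2^{-l}\}$ and the output weight $w_e/q_e$. Let $c_l$ and $|C|$ denote total weights, while $b_l$ still counts edges. Inequality \eqref{eq:X} holds because $p_e\le w_e2^{-l}$. Edges with $q_e=1$ cause no error. The other edges of level $l$ all have output weight $2^l/\rho$, and the argument for \eqref{eq:Y}, applied to them alone, gives the error bound in Theorem \ref{thm:cuts}. Lemma \ref{lm:size} holds because $q_e\le\rho p_e$ and $\sum_{e\in E_L}p_e\le1$.
\end{remark}

\begin{remark}
\rm The union bound in Lemma \ref{lm:level} ranges over sets of vertex pairs, which do not depend on the input. So the proof remains valid if each edge, and the time at which the stream ends, is chosen by an adversary who has seen all earlier coins. For leverage score sampling, such robustness is proved in \cite{GKPZZ}.
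\end{remark}

\section{A Linear-time Implementation for Dense Graphs}\label{sec:linear}

Our analysis never used independence between the two coins $X_e$ and $Y_e$ of the same edge. If both are read off one random number, drawn before Step 1, most edges can be discarded without a binary search.

\begin{theorem}\label{thm:linear}
Algorithm 1 can be implemented in $O(n+m+|E'|\log\log n)$ total time, with the guarantees on output and space given in Theorem \ref{thm:main}.
\end{theorem}
\begin{proof}
For each edge $e$ draw $U$ uniformly from $\{1,\dots,2^L\}$. If $e$ has level $l$, set $X_e=1$ when $U\le2^Lp_l$, and $Y_e=1$ when $U\le2^Lq_l$. Then $X_e\le Y_e$, so an edge with $Y_e=0$ needs no further work.

Let $h\le L$ be the largest index with $U\le2^Lq_h$; it can be read from a table of size $2^L<2n$. Then $Y_e=1$ exactly when $l\le h$. Since the forests are nested, this happens exactly when $h=L$ or the endpoints of $e$ are not connected in $F_{(h+1)K-1}$. Two {\sc Find} operations decide this. Only the edges of $E'$ go on to a binary search and a possible {\sc Union}, and Lemma \ref{lm:uf} gives the time bound.
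\end{proof}

As in \cite{GKK}, the output can be reduced further offline. For this step alone we quote \cite{BK}: given a weighted graph with $n$ vertices and $m'$ edges, one can find, with high probability, an $\e$-sparsifier with $O(n\log n/\e^2)$ edges in $O(m'\log^3 n)$ time.

\begin{corollary}
With high probability, an $\e$-sparsifier with $O(n\log n/\e^2)$ edges can be computed in one pass, $\tilde O(n/\e^2)$ space and $O(m+n\log^5 n/\e^2)$ time.
\end{corollary}
\begin{proof}
Run the algorithm of Theorem \ref{thm:linear}, store its output, and apply the algorithm of \cite{BK} to it. Use accuracy $\e/3$ in both stages.
\end{proof}

For fixed $\e,\delta>0$ and $m=\Omega(n^{1+\delta})$ the running time is $O(m)$, a bound obtained with two passes in \cite[Section 5]{GKK}.

\end{document}
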